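\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb, tikz}
\usepackage{hyperref}
\tikzset{fr/.style={out=0,in=180}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}[1]{\textbf{#1}}

\begin{document}

\title[Non-Orientable Fillings of Plus-Adequate Knots]{Non-Orientable Lagrangian Fillings of Plus-Adequate Knots: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Crider-Phillips, Reinoso, Sabloff, and Yao proved that a plus-adequate knot has a Legendrian representative with a non-orientable decomposable Lagrangian filling exactly when it is not positive. We give a short, direct proof. The filling is built by drawing the state circles of a diagram one after another and erasing them in the opposite order. The obstruction for positive knots comes from a sign in the Khovanov complex. Normal rulings, Mondrian diagrams, and the Kauffman and HOMFLY polynomials are not used.
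\end{abstract}


\maketitle

\section{Introduction}
\label{sec:intro}

Which smooth knots have a Legendrian representative in the standard contact $\rr^3$ that bounds a non-orientable exact Lagrangian surface? We consider this question for \dfn{decomposable} fillings, those assembled from Legendrian isotopies and Lagrangian $0$- and $1$-handles. We call a knot decomposably fillable if some Legendrian representative has such a filling.

Orientable fillings are closely tied to positivity. Hayden and Sabloff \cite{hs} constructed them for all positive knots, and Cornwell, Ng, and Sivek \cite{cns} showed that no other alternating knot has one. Chen, Crider-Phillips, Reinoso, Sabloff, and Yao \cite{ccrsy} settled the non-orientable question for plus-adequate knots, a class containing both the positive and the alternating knots. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorems 5.1 and 1.3]{ccrsy}}]
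\label{thm:main}
Let $K$ be a plus-adequate knot.
\begin{enumerate}
\item Some Legendrian representative of $K$ has a decomposable filling that is orientable if and only if $K$ is positive.
\item If $K$ is positive, then every decomposable filling of every Legendrian representative of $K$ is orientable.
\end{enumerate}
\end{thm}

\begin{cor}[{\cite[Theorems 1.3 and 1.4]{ccrsy}}]
\label{cor:main}
Positive knots are decomposably fillable, but only by orientable surfaces. Among alternating knots, exactly the non-positive ones have non-orientable decomposable fillings.
\end{cor}

The separate results of \cite{ccrsy} on torus knots, pretzel knots, and normal Euler numbers are not treated here.

The proof in \cite{ccrsy}, which is the only earlier one we know, rests on several substantial results. Its front comes from a theorem of K\'alm\'an \cite{kalman}, proved by strengthening Ng's construction of Mondrian diagrams \cite{ng} and iterating it over the levels of nesting of the state circles. That front is filled by the method of \cite{hs}. Orientability is read off from a normal ruling attached to the filling \cite{atiponrat}, which requires the Chekanov--Pushkar correspondence of rulings under Legendrian isotopy \cite{cp}. Part (2) is then proved for Tanaka's fronts \cite{tanaka} and transferred to other representatives by Rutherford's two theorems, which identify counts of rulings with coefficients of the Kauffman and HOMFLY polynomials \cite{rutherford}.

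We quote none of these results. The front comes from one observation: a region between two graphs of functions, when cut along a third graph, falls into two regions of the same kind. The order in which we draw the front also gives the filling. Every crossing disappears through a Legendrian Reidemeister I move, so the filling can be orientable only if every crossing is positive. For part (2), we show that a decomposable filling defines a functional on Khovanov homology that is nonzero in the lowest degree. If the filling is non-orientable, this functional kills the image of the basepoint operator. For a positive knot, that image contains the whole lowest degree.

Apart from the elementary cobordisms that define decomposability, our one substantial outside input is the invariance of Khovanov homology under Reidemeister moves. We need no functoriality theorem, deformation, or spectral sequence.

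Several ideas are borrowed. Lemma~\ref{lem:front} is K\'alm\'an's theorem with a different proof, which uses the classical device of adding monotone paths that underlies $st$-numberings of graphs \cite{lec}. Pinching across an innermost disk is the idea of Hayden and Sabloff \cite{hs}; see also \cite{cst}. The vanishing statement in Lemma~\ref{lem:bound} is Ng's Khovanov bound \cite{ng}. Our proof rearranges his induction in the manner of the spanning tree models \cite{ck,wehrli}, so that it also bounds a dimension. Khovanov maps of decomposable fillings were considered by Ekholm, Honda, and K\'alm\'an \cite[\S9]{ehk} and by Martin, Petkova, and Winkeler \cite{mpw}. Our sign argument is an elementary relative of the vanishing of non-orientable cobordism maps on Lee homology \cite{rasmussen,ls}. The two cycles in Lemma~\ref{lem:positive} go back to Khovanov \cite{patterns}.

Section~\ref{sec:background} fixes conventions. Section~\ref{sec:obstruct} establishes the obstruction for arbitrary knots, and Section~\ref{sec:plus-ad} constructs the fillings and proves Theorem~\ref{thm:main}.

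\section{Background Notions}
\label{sec:background}

Everything in this section is standard. Fronts lie in the $xz$-plane, with crossings and cusps at distinct $x$-coordinates. An oriented front with writhe $w$ and $c$ right cusps has $tb=w-c$, and a crossing is positive exactly when its strands have the same horizontal direction.

\subsection{States and Signs}
\label{ssec:states}

Each crossing of a link diagram $D$ has a $0$-smoothing and a $1$-smoothing; at a positive crossing, the $0$-smoothing is the oriented one. Figure~\ref{fig:smooth} shows both smoothings in a front. A \dfn{state} $S$ is the result of smoothing every crossing, and $|S|$ is its number of circles. We write $s_+(D)$ for the all-$0$ state and call its circles the \dfn{state circles}. The diagram is \dfn{plus-adequate} if every crossing joins two different state circles. A knot is plus-adequate if it has such a diagram, and \dfn{positive} if it has a diagram with only positive crossings.

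\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.8]
\draw (0,0) to[fr] (2,1);
\draw (0,1) to[fr] (2,0);
\node at (1,-.6) {$T$};
\draw (4,0) to[fr] (5,.25) to[fr] (6,0);
\draw (4,1) to[fr] (5,.75) to[fr] (6,1);
\node at (5,-.6) {$T_0$};
\draw[->,thin] (6.6,.5) -- node[above] {\small pinch} (8.4,.5);
\draw (9,0) to[fr] (9.8,.5);
\draw (9,1) to[fr] (9.8,.5);
\draw (10.2,.5) to[fr] (11,0);
\draw (10.2,.5) to[fr] (11,1);
\node at (10,-.6) {$T_1$};
\end{tikzpicture}
\caption{A crossing of a front $T$ and its two smoothings.}
\label{fig:smooth}
\end{figure}

Suppose that $D$ is oriented, and give it the checkerboard coloring in which the unbounded region is white. For a point $p\in D$ away from the crossings, set $\eps(p)=1$ if the region on the left of the oriented strand at $p$ is black, and $\eps(p)=-1$ otherwise. This sign changes when $p$ passes straight through a crossing, and it does not change when $p$ turns along the oriented smoothing.

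In a positive diagram, therefore, $\eps$ is constant on each state circle and takes opposite values on the two circles at any crossing. In particular, positive diagrams are plus-adequate. So are reduced alternating diagrams: their state circles bound the regions of one color, and a region meeting itself at a crossing would make that crossing nugatory. Thus Theorem~\ref{thm:main} implies Corollary~\ref{cor:main}.

\subsection{Decomposable Fillings}

Read from the top down, a decomposable filling is a sequence of fronts that ends with the empty front and whose steps are of three kinds:
\begin{description}
\item[Isotopy] a Legendrian isotopy;
\item[Deletion] the removal of a two-cusped, crossingless unknot from an otherwise empty disk (a $0$-handle);
\item[Pinch] the move from $T_0$ to $T_1$ in Figure~\ref{fig:smooth} (a $1$-handle).
\end{description}
Every such sequence is realized by an exact Lagrangian filling \cite{bst,ehk}. The filling is orientable exactly when an orientation of the first front can be carried down the whole sequence, that is, when every pinch then occurs between oppositely directed strands.

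\subsection{Khovanov Homology}

Let $V=\qq[u]/(u^2)$, graded as a vector space by $\deg 1=1$ and $\deg u=-1$. The Khovanov complex \cite{khovanov} of an unoriented diagram $D$ is
\[ C(D)=\bigoplus_{\text{states } S}V^{\otimes|S|}, \]
with no grading shifts. Its differential is a signed sum over the ways of changing one $0$-smoothing to a $1$-smoothing. When two circles merge, it multiplies their labels, and when a circle splits, it applies $v\mapsto v\otimes u+uv\otimes1$. The differential has degree $-1$, and we denote the homology by $H(D)=\bigoplus_k H_k(D)$. In terms of the usual homological and quantum gradings $i$ and $j$, we have $k=j-i-w(D)$.

If $D_0$ and $D_1$ are the smoothings of $D$ at one crossing, then $C(D)$ is by construction the cone of the \dfn{saddle map} $\sigma\colon C(D_0)\to C(D_1)$. This gives an exact sequence
\begin{equation}
\label{eq:les}
H_k(D_1)\to H_k(D)\to H_k(D_0)\xrightarrow{\ \sigma\ }H_{k-1}(D_1)\to H_{k-1}(D).
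\end{equation}
A basepoint $p\in D$ defines a chain map $u_p$, which multiplies the label of the circle through $p$ by $u$. Saddle maps commute with $u_p$.

\begin{thm}[\cite{khovanov}; see also \cite{bn,patterns}]
\label{thm:invariance}
If oriented diagrams $D$ and $D'$ differ by a Reidemeister move in a disk, then there is an isomorphism $H(D)\to H(D')$ of degree $w(D)-w(D')$ that commutes with $u_p$ for every $p$ outside the disk.
\end{thm}

If $p$ and $q$ lie on one strand, on either side of a crossing, then $u_p=-u_q$ on homology (compare \cite{bs,hn}). Indeed, by the formulas above, composing the saddle at that crossing with the reverse saddle, in either order, gives $u_p+u_q$. The reverse saddle is therefore a null-homotopy of $u_p+u_q$ on the cone. Consequently, for an oriented diagram, the operator
\[ U_p=\eps(p)\,u_p\colon H(D)\to H(D) \]
depends only on the component containing $p$. For a knot we call it $U$. Changing a diagram inside a disk does not alter the coloring outside, so the isomorphisms of Theorem~\ref{thm:invariance} commute with these operators.

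\section{An Obstruction to Lagrangian Fillings from Khovanov Homology}
\label{sec:obstruct}

For a front $F$ with $c$ right cusps, put
\[ N(F)=H_{-c}(F). \]
We first show that there is no homology below $N(F)$, and then follow this group down a filling.

\subsection{The Lowest Degree}

\begin{lem}
\label{lem:bound}
Let $F$ be the front of a link, with $c$ right cusps. Then $H_k(F)=0$ for $k<-c$. Moreover, $\dim N(F)$ is at most the number of states in which every circle contains exactly one right cusp of $F$.
\end{lem}

\begin{proof}
We smooth the crossings from left to right, keeping a list of fronts that initially contains only $F$. Let $T$ be a front on the list, and let $T_0$ and $T_1$ be its smoothings at its leftmost crossing $a$. Call $a$ a \dfn{curl} if its two left ends are joined by an arc of $T$ lying entirely to the left of $a$.

If $a$ is not a curl, replace $T$ by $T_0$ and $T_1$. By \eqref{eq:les},
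\[ \dim H_k(T)\le\dim H_k(T_0)+\dim H_k(T_1). \]
If $a$ is a curl, replace $T$ by $T_0$ alone. In this case $C(T_1)=C(T_0)\otimes V$ and $\sigma(v)=v\otimes u+u_pv\otimes1$, where $p$ is near $a$. This map is injective, and its image is complementary to the subcomplex $C(T_0)\otimes1$. Hence $H_k(T)\cong H_{k-1}(T_0)$.

For any $m$, neither replacement decreases the sum of $\dim H_{\le m}$ over the list. We end with a set $\mathcal S$ of states such that
\begin{equation}
\label{eq:count}
\dim H_{\le m}(F)\le\sum_{S\in\mathcal S}\dim\bigl(V^{\otimes|S|}\bigr)_{\le m}.
\end{equation}

The rightmost point of a circle of $S\in\mathcal S$ is a right cusp. If this cusp came from a $1$-smoothing, the circle would exhibit that crossing as a curl, and curls receive only $0$-smoothings. So every circle contains a right cusp of $F$. Thus $|S|\le c$, with equality only if every circle contains exactly one. The lowest degree of $V^{\otimes|S|}$ is $-|S|$, and that summand is one-dimensional. Taking $m=-c-1$ and $m=-c$ in \eqref{eq:count} proves the two claims.
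\end{proof}

\subsection{Non-Orientable Fillings}

\begin{prop}
\label{prop:obstruct}
If a Legendrian knot with front $F$ has a non-orientable decomposable filling, then $N(F)$ is not contained in the image of $U$.
\end{prop}

\begin{proof}
To each step $A\to B$ of the filling, we assign a map $H(A)\to H(B)$ that takes $N(A)$ onto $N(B)$.

\textbf{Isotopy.} Choose a sequence of Reidemeister moves realizing the isotopy and compose the isomorphisms of Theorem~\ref{thm:invariance}. Since $tb=w-c$ is preserved, the composite takes $N(A)$ onto $N(B)$.

\textbf{Deletion.} Here $H(A)=H(B)\otimes V$. Take the coefficient of $u$.

\textbf{Pinch.} Write $A=T_0$ and $B=T_1$, where $T$ is the front obtained by inserting a crossing at the site of the pinch. If $A$ has $c$ right cusps, then $T$ has $c$ and $B$ has $c+1$. By \eqref{eq:les} and Lemma~\ref{lem:bound}, the saddle map fits into an exact sequence
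\[ N(A)\xrightarrow{\ \sigma\ }N(B)\longrightarrow H_{-c-1}(T)=0. \]

The composite of all these maps is a functional $f\colon H(F)\to H(\emptyset)=\qq$ that is nonzero on $N(F)$. It remains to show that $fU=0$.

Carry an orientation of $F$ down the filling until the first pinch $A\to B$ between strands with the same direction. Such a pinch exists because the filling is non-orientable. Let $g\colon H(F)\to H(A)$ be the composite of the preceding maps. Then
\[ gU=U_p\,g\qquad\text{for every basepoint } p\in A. \]
This follows by induction on the moves. Each Reidemeister move, deletion, or oriented pinch takes place in a disk, its map commutes with $U_p$ for $p$ outside the disk, and any basepoint of the new diagram can be slid out of the disk along its component.

Now take $p$ and $q$ on the two strands to be pinched, just to the left of the pinch. The strands are adjacent and have the same direction, so $\eps(p)=-\eps(q)$. In $B$, the two points are joined through the new right cusp, so $u_p=u_q$ there. Hence $\sigma U_p=-\sigma U_q$, and
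\[ \sigma gU=\sigma U_p\,g=-\sigma U_q\,g=-\sigma gU. \]
Thus $\sigma gU=0$. Since $f$ factors through $\sigma g$, we obtain $fU=0$.
\end{proof}

\section{Plus-Adequate Knots}
\label{sec:plus-ad}

We now turn a plus-adequate knot diagram $D$ into a front, fill that front, and compute its group $N$.

Regard $D$ as a diagram on the sphere, and record each crossing by a short arc between two state circles. Some state circle $C_1$ bounds a disk containing no other state circle. Place the point at infinity in that disk, so that $C_1$ encloses all the other circles. Since $D$ is connected, we may number them $C_2,\dots,C_n$ so that each is joined by an arc to an earlier circle. For $i\geq 2$, the circles $C_1,\dots,C_{i-1}$ and the arcs among them form a connected set that misses $C_i$ and contains $C_1$. Therefore
\begin{equation}
\label{eq:empty}
\text{none of } C_1,\dots,C_{i-1}\text{ lies inside } C_i.
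\end{equation}

\subsection{Drawing the Front}

An \dfn{eye} is a disk in the $xz$-plane bounded by the graphs of two functions of $x$ that are defined on the same closed interval and agree exactly at its endpoints.

\begin{lem}
\label{lem:front}
The diagram $D$ is planar isotopic to a front $F$ in which each state circle bounds an eye.
\end{lem}

\begin{proof}
We work piecewise linearly and smooth at the end. At each crossing, press the two state circles together until they share a short segment, which we call a \dfn{seam}. By plus-adequacy, each circle remains embedded. Let $G_i$ be the plane graph $C_1\cup\dots\cup C_i$. For $i\ge2$, the circle $C_i$ meets $G_{i-1}$ in one or more seams, and the rest of $C_i$ consists of paths, each with two distinct endpoints on $G_{i-1}$. Thus $G_n$ is built from $C_1$ by adding paths one at a time.

We position these paths so that, at each stage, every bounded face is an eye. First make $C_1$ bound an eye. The next path to be added runs through a single face $E$, between points $p,q\in\partial E$. After sliding $p$ slightly along its edge, we may assume that $p$ and $q$ have different $x$-coordinates. Since $E$ is an eye, the graph of some function of $x$ joins $p$ to $q$ through its interior, and an isotopy supported in $E$ moves our path onto that graph. It cuts $E$ into two eyes, whether $p$ and $q$ lie on the same boundary graph or on opposite ones. The part already drawn is unchanged as a set, so the induction continues.

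By \eqref{eq:empty}, the inside of $C_i$ is a face of $G_i$, and hence an eye. Separate the circles again by shrinking $C_n$ slightly into its interior, then $C_{n-1}$ by a much smaller amount, and so on, keeping each the boundary of an eye. Smooth the corners and make the two tips of each eye into cusps. Along each former seam there are now two adjacent strands, which we replace by a front crossing. The $0$-smoothing of this crossing returns those two strands, so it is the original crossing of $D$.
\end{proof}

\subsection{Constructing the Filling}

\begin{lem}
\label{lem:filling}
The front $F$ has a decomposable filling $L$. If $L$ is orientable, then every crossing of $D$ is positive.
\end{lem}

\begin{proof}
Let $F_i$ be the front formed from $C_1,\dots,C_i$ and the crossings among them, so that $F_n=F$. For $i\ge2$, the eye of $C_i$ has $k\ge1$ crossings of $F_i$ on its boundary and, by \eqref{eq:empty}, nothing of $F_i$ in its interior. Order these crossings by $x$-coordinate, and pinch the top of the eye to its bottom once between each consecutive pair. This cuts the eye into $k$ empty eyes with one crossing each. Each of these is the loop of a Legendrian Reidemeister I move, and removing the loops leaves $F_{i-1}$; see Figure~\ref{fig:erase}. We continue down to $F_1$, a standard unknot, which we delete. This defines $L$.

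If $L$ is orientable, orient all of these fronts compatibly. Each crossing of $F$ keeps its sign until a Reidemeister I move removes it. At that moment it is positive, since the loop contains two cusps and so passes through the crossing twice in the same horizontal direction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.72]
\draw (0,0) to[fr] (1.4,.9) -- (2,.9);
\draw (-.2,.9) -- (.4,.9) to[fr] (1.6,.35) -- (3,.35) to[fr] (4,0);
\draw (0,0) to[fr] (1,-.35) -- (2.4,-.35) to[fr] (3.6,-.9) -- (4.2,-.9);
\draw (2,-.9) -- (2.6,-.9) to[fr] (4,0);
\draw[->,thin] (4.5,0) -- node[above] {\small pinch} (5.7,0);
\begin{scope}[xshift=6.2cm]
\draw (0,0) to[fr] (1.4,.9) -- (2,.9);
\draw (-.2,.9) -- (.4,.9) to[fr] (1.8,0);
\draw (0,0) to[fr] (.9,-.2) to[fr] (1.8,0);
\draw (2.2,0) to[fr] (3.6,-.9) -- (4.2,-.9);
\draw (2,-.9) -- (2.6,-.9) to[fr] (4,0);
\draw (2.2,0) to[fr] (3.1,.2) to[fr] (4,0);
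\draw[->,thin] (4.5,0) -- node[above] {\small RI} (5.7,0);
\end{scope}
\begin{scope}[xshift=12.4cm]
\draw (-.2,.9) -- (2,.9);
\draw (2,-.9) -- (4.2,-.9);
\end{scope}
\end{tikzpicture}
\caption{Erasing the circle $C_i$ when $k=2$.}
\label{fig:erase}
\end{figure}

\begin{ex}
The standard diagram of the left-handed trefoil has three state circles, with one crossing between each pair. Erasing $C_3$ takes one pinch and erasing $C_2$ takes none, so $L$ is a M\"obius band.
\end{ex}

\subsection{Positive Knots}

\begin{lem}
\label{lem:positive}
The group $N(F)$ is one-dimensional. If $D$ is positive, then $N(F)$ lies in the image of $U$.
\end{lem}

\begin{proof}
Consider a state other than $s_+(F)$, and take its rightmost $1$-smoothing. The two strands issuing from the left cusp of that smoothing follow two different eyes until they reach the right cusps of those eyes. One circle of the state therefore contains two right cusps of $F$. By Lemma~\ref{lem:bound}, $\dim N(F)\le1$.

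Let $\psi=u\otimes\dots\otimes u$ in the summand of the state $s_+(F)$. By plus-adequacy, every component of the differential leaving this state is a merge, so $\psi$ is a cycle. No component of the differential enters this state, so $\psi$ is not a boundary. Its degree is $-n$, and $F$ has $n$ right cusps. Hence $[\psi]$ spans $N(F)$.

Now let $D$ be positive. By Section~\ref{ssec:states}, $\eps$ has a constant value $\eps_i$ on $C_i$, and $\eps_i=-\eps_j$ whenever a crossing joins $C_i$ to $C_j$. Let $\phi_i$ be obtained from $\psi$ by changing the label of $C_i$ to $1$, and put
\[ \phi=\sum_{i=1}^n\eps_i\phi_i. \]
Merging $C_i$ with $C_j$ at a crossing sends $\phi$ to $(\eps_i+\eps_j)\,u\otimes\dots\otimes u=0$, so $\phi$ is a cycle. With the basepoint on $C_1$, we find $U[\phi]=\eps_1^2[\psi]=[\psi]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (2). Let $F$ be the front obtained from a positive diagram of $K$, and suppose that some front $F'$ of $K$ has a non-orientable decomposable filling. By Lemma~\ref{lem:positive}, $N(F)$ is nonzero and lies in the image of $U$. By Proposition~\ref{prop:obstruct}, $N(F')$ does not lie in the image of $U$, and in particular is nonzero. Lemma~\ref{lem:bound} shows that these groups are the lowest nonzero graded pieces of $H(F)$ and $H(F')$. Theorem~\ref{thm:invariance} gives a homogeneous isomorphism $H(F)\to H(F')$ commuting with $U$. It must take $N(F)$ onto $N(F')$, which is a contradiction.

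For (1), take the filling $L$ of Lemma~\ref{lem:filling}. If $L$ is orientable, then $K$ is positive by that lemma. If $K$ is positive, then $L$ is orientable by (2).
\end{proof}

\end{document}
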